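\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{con}[theo]{Conjecture}
\newtheorem{fact}[theo]{Fact}
\newtheorem{defi}[theo]{Definition}

\newenvironment{proof}[1][Proof]{\noindent{\it #1.}\ }{\quad\hfill\rule{6pt}{6pt}\vspace*{2ex}}

\begin{document}
\title{Lagrangian densities of $3$-uniform linear paths:\\ a short proof for every length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lagrangian density $\pi_\lambda(F)$ of an $r$-uniform hypergraph $F$ is the supremum of $r!\lambda(G)$ over all $F$-free $r$-uniform hypergraphs $G$, where $\lambda(G)$ is the Lagrangian of $G$. One calls $F$ perfect if the complete hypergraph with one vertex fewer than $F$ attains this supremum. Let $P_t$ be the $3$-uniform linear path with $t$ edges. Using left-compression and a long case analysis, Wu and Peng proved that $P_3$ and $P_4$ are perfect, together with a stability statement. We give a short proof that needs neither ingredient and works for every $t\ge 2$. It builds the path greedily from one elementary inequality for the link of a vertex. As a consequence, the Tur\'an number of the extension of $P_t$ is determined for every $t\ge2$, when the number of vertices is large.
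\end{abstract}

\section{Introduction}

An {\em $r$-graph} $G$ is a family of $r$-element subsets, called edges, of a finite vertex set $V(G)$. We write $|G|$ for the number of edges, $abc$ for the edge $\{a,b,c\}$, and $[n]$ for $\{1,\dots,n\}$. For $S\subseteq V(G)$, the subgraphs induced by $S$ and by its complement are $G[S]$ and $G-S$. The complete $r$-graph of order $m$ is $K_m^r$. A pair of vertices is {\em covered} if it lies in an edge, and $G$ {\em covers pairs} if all its pairs are covered. The {\em extension} $H^F$ of an $r$-graph $F$ is formed by completing each uncovered pair of $F$ to an edge, with $r-2$ new vertices for each such pair.

We call $G$ {\em $F$-free} if no subgraph of $G$ is isomorphic to $F$. The largest size of an $F$-free $r$-graph of order $n$ is the {\em Tur\'an number} $ex(n,F)$; see \cite{Keevash} for a survey. Many of the known exact results rest on the following function.

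\begin{defi}
A {\em weighting} of an $r$-graph $G$ is a vector $\vec x=(x_a)_{a\in V(G)}$ of nonnegative reals with sum $1$. The {\em Lagrangian} of $G$ is
$$\lambda(G)=\max_{\vec x}\ \sum_{e\in G}\prod_{a\in e}x_a,$$
and a weighting that attains the maximum is {\em optimum}. The {\em Lagrangian density} of an $r$-graph $F$ is
$$\pi_\lambda(F)=\sup\{r!\lambda(G): G \text{ is an $F$-free $r$-graph}\}.$$
\end{defi}

By work of Sidorenko \cite{Sid87} and Pikhurko \cite{Pikhurko}, $\pi_\lambda(F)$ is the Tur\'an density of $H^F$. Brandt, Irwin and Jiang \cite{BIJ} and Norin and Yepremyan \cite{NY} developed general methods for passing from this density to the exact value of $ex(n,H^F)$.

If $F$ has $m+1$ vertices, then $K_m^r$ is $F$-free, so $\pi_\lambda(F)\ge r!\lambda(K_m^r)$. Following \cite{WP}, we call $F$ {\em perfect} when equality holds. Every graph is perfect, by the theorem of Motzkin and Straus \cite{MS}. Sidorenko \cite{Sid89} proved that enlargements of sufficiently large trees satisfying the Erd\H{o}s--S\'os conjecture are perfect. Among $3$-graphs, Hefetz and Keevash \cite{HK} settled the matching with two edges, Jiang, Peng and Wu \cite{JPW} all matchings and linear stars, and Yan and Peng \cite{YP} the linear cycle of length three. Further examples are collected in \cite{YP2}. Recall that an $r$-graph is {\em linear} if no two of its edges share two vertices.

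\begin{con}[Yan and Peng \cite{YP}]\label{con}
For each $r\ge3$, all linear $r$-graphs of sufficiently large order are perfect.
\end{con}

The {\em linear path} $P_t$ is the $3$-graph with edges $e_1,\dots,e_t$ in which consecutive edges share exactly one vertex and all other pairs of edges are disjoint. It has $2t+1$ vertices. The main theorem of Wu and Peng \cite[Theorem 3.7]{WP} states that, for $t=3,4$, the path $P_t$ is perfect, and that forbidding $K_{2t}^3$ as well lowers the Lagrangian by a positive constant. Most of their proof is a structural analysis showing that the relevant $3$-graphs stay $P_t$-free under left-compression. They left longer paths open, and we know of no earlier proof for $t\ge5$.

We prove the same statement for all $t\ge2$ without modifying the $3$-graph. The argument turns on the sum $p$ of the squares of the weights in an optimum weighting. If $p\ge 1/(2t)$, the bound on the Lagrangian holds for every $3$-graph. If $p\le1/(2t)$, a larger Lagrangian forces many pairs to lie in many edges, and $P_t$ can be built greedily, with its last two edges placed at a vertex of maximum weight. Two ideas here are borrowed. Estimating the Lagrangian through the link of a heaviest vertex goes back to Sidorenko \cite{Sid89}, and such a vertex is also singled out in \cite{WP}. Expanding pairs that lie in many edges into a linear path is a standard device; see Kostochka, Mubayi and Verstra\"ete \cite{KMV}.

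Section 2 contains the inequalities we need, and Section 3 proves the main result, Theorem \ref{main}. These two sections are self-contained. In Section 4 we deduce the Tur\'an number of $H^{P_t}$ from the results of \cite{BIJ}.

\section{Some inequalities for the Lagrangian function}

In this section and the next, $G$ is a $3$-graph with at least one edge and $\vec x$ is an optimum weighting of $G$. Deleting the vertices of weight zero does not change $\lambda(G)$, so we assume that all weights are positive. Put
$$\ell=6\lambda(G),\qquad p=\sum_{a}x_a^2,\qquad \mu=\max_a x_a,$$
and fix a vertex $v$ of weight $\mu$. Note that $p\le\mu$. The {\em link} $L(u)$ of a vertex $u$ is the graph on $V(G)\setminus\{u\}$ whose edges are the pairs $ab$ with $uab\in G$.

\begin{fact}[Frankl and R\"odl \cite{FR}]\label{link}
For every vertex $u$, we have $\sum_{ab\in L(u)}2x_ax_b=\ell$.
\end{fact}
\begin{proof}
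The sum is twice the partial derivative of $\sum_{abc\in G}x_ax_bx_c$ with respect to $x_u$. These derivatives are all equal, since otherwise moving a little weight between two vertices would improve $\vec x$. Their average with weights $x_u$ is $3\lambda(G)$.
\end{proof}

\begin{lemma}\label{ineq}
Let $k\ge1$ and $d\ge0$ be integers.
\begin{itemize}
\item[(a)] We always have $\ell\le(1-\mu)^2-(p-\mu^2)=1-p-2\mu(1-\mu)$.
\item[(b)] If $L(v)$ has maximum degree at most $d$, then $\ell\le d(p-\mu^2)$.
\item[(c)] If some $k$ vertices of $L(v)$ meet all its edges, then $\ell\le \frac{k}{k+3}$.
\item[(d)] If $u$ is any vertex, $S$ is a set of $k$ other vertices, and $L(u)-S$ has maximum degree at most $d$, then $\ell\le\frac{k}{k+d+1}+dp$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider a vertex $u$ and a set $S\subseteq V(G)\setminus\{u\}$ such that every degree in $L(u)-S$ is at most $d$. Put $\sigma=\sum_{a\in S}x_a$ and $s=\sum_{a\in S}x_a^2$. In the sum of Fact \ref{link}, the pairs inside $S$ contribute at most $\sigma^2-s$, and the pairs with one vertex in $S$ contribute at most $2\sigma(1-x_u-\sigma)$. As $2x_ax_b\le x_a^2+x_b^2$, the pairs that miss $S$ contribute at most $d(p-x_u^2-s)$. Hence
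\begin{equation}\label{key}
\ell\le 2\sigma(1-x_u)-\sigma^2-s+d(p-x_u^2-s).
\end{equation}
For (a), take $u=v$, $S=V(G)\setminus\{v\}$ and $d=0$. For (b), take $u=v$ and $S=\emptyset$.

Now let $|S|=k$, so that $s\ge\sigma^2/k$. In (c) we have $u=v$, $d=0$ and $x_v\ge\sigma/k$, so (\ref{key}) gives
$$\ell\le2\sigma-\frac{k+3}{k}\,\sigma^2\le\frac{k}{k+3}.$$
In (d) we discard the terms containing $x_u$ and obtain
$$\ell\le 2\sigma-\frac{k+d+1}{k}\,\sigma^2+dp\le\frac{k}{k+d+1}+dp.$$
\end{proof}

\section{The Lagrangian density of $P_t$}

Fix $t\ge2$. Put $m=2t$ and
$$\alpha=\Big(1-\frac1m\Big)\Big(1-\frac2m\Big)>1-\frac3m.$$
The uniform weighting of $K_m^3$ is optimum by Maclaurin's inequality, so $\alpha=6\lambda(K_m^3)$.

\subsection{Building a linear path}

A linear path {\em starts at} $u$ if $u$ lies in its first edge and in no other. We regard $u$ itself as a path of length $0$ starting at $u$.

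\begin{lemma}\label{greedy}
Suppose that $p\le1/m$ and $\ell>1-3/m$. Let $0\le j\le t-2$, let $S$ be a set of $t-1-j$ vertices, and let $u\notin S$. Then $G-S$ contains a linear path of length $j$ starting at $u$.
\end{lemma}
\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $j\ge1$. Some vertex $c$ has degree at least $2j$ in $L(u)-S$, since otherwise Lemma \ref{ineq}(d) would give
$$\ell\le\frac{t-1-j}{t-1+j}+\frac{2j-1}{2t}\le\frac{t-1-j}{t}+\frac{2j-1}{2t}=1-\frac3m.$$
By induction, $G-(S\cup\{u\})$ contains a linear path $Q$ of length $j-1$ starting at $c$. It has only $2j-2$ vertices besides $c$, so $c$ has a neighbour $a$ in $L(u)-S$ outside $Q$. The edge $uac$ followed by $Q$ is the required path.
\end{proof}

\begin{lemma}\label{finish}
Suppose that $p\le1/m$ and $\ell>1-3/m$. If some vertex $b$ has degree at least $m-1$ in $L(v)$, then $G$ contains $P_t$.
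\end{lemma}
\begin{proof}
Lemma \ref{greedy} with $S=\{v\}$ gives a linear path $Q$ of length $t-2$ that starts at $b$ and avoids $v$. It has $m-3$ vertices. As $\ell>(m-3)/m$, Lemma \ref{ineq}(c) shows that some edge $ww'$ of $L(v)$ is disjoint from $Q$. The set $V(Q)\cup\{w,w'\}$ has only $m-2$ vertices besides $b$, so $b$ has a neighbour $y$ in $L(v)$ outside this set. The edges $ww'v$ and $vyb$ followed by $Q$ form a copy of $P_t$.
\end{proof}

\subsection{The Lagrangian density and stability}

\begin{theo}\label{main}
For every $t\ge2$,
$$\pi_\lambda(P_t)=3!\lambda(K_{2t}^3).$$
Moreover, there is $\epsilon=\epsilon(t)>0$ such that $\lambda(G)\le\lambda(K_{2t}^3)-\epsilon$ for every $3$-graph $G$ that contains neither $P_t$ nor $K_{2t}^3$.
\end{theo}
\begin{proof}
Since $K_m^3$ is $P_t$-free, $\pi_\lambda(P_t)\ge\alpha$. For the upper bound, let $G$ be $P_t$-free with $\ell>1-3/m$. Lemma \ref{ineq}(a) gives $(1-\mu)^2\ge\ell>1/4$, so $p\le\mu<1/2$.

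If $p\le1/m$, then $L(v)$ has maximum degree at most $m-2$ by Lemma \ref{finish}, and Lemma \ref{ineq}(b) gives
\begin{equation}\label{small}
\ell\le(m-2)(p-\mu^2)\le(m-2)p(1-p)\le\alpha.
\end{equation}
If $p\ge1/m$, then Lemma \ref{ineq}(a) gives
\begin{equation}\label{large}
\ell\le1-p-2\mu(1-\mu)\le(1-p)(1-2p)\le\alpha.
\end{equation}
Hence $\pi_\lambda(P_t)=\alpha$.

Suppose that the second assertion fails. Then there is a sequence of $P_t$-free, $K_m^3$-free $3$-graphs along which $\ell\to\alpha$. In each of (\ref{small}) and (\ref{large}), with $0\le p\le\mu\le1/2$, the last two inequalities are both tight only when $p=\mu=1/m$. By compactness, $p\to1/m$ and $\mu\to1/m$.

Label the vertices so that $x_1\ge x_2\ge\cdots$. The vertices after the first $m-1$ have total weight at least $1-(m-1)\mu$, which tends to $1/m$. In particular $x_m$ eventually exists, and
$$\mu-p=\sum_a x_a(\mu-x_a)\ge(\mu-x_m)\big(1-(m-1)\mu\big).$$
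The left side tends to $0$. Therefore $x_1,\dots,x_m$ all tend to $1/m$, and the total weight of the other vertices tends to $0$. Since some triple in $[m]$ is not an edge,
$$\ell\le\frac{6}{m^3}\left(\binom m3-1\right)+o(1)=\alpha-\frac6{m^3}+o(1),$$
a contradiction.
\end{proof}

\section{Tur\'an numbers of the extensions}

A {\em blowup} of a $3$-graph $R$ replaces each vertex by a nonempty class of vertices, and each edge by all triples with one vertex in each of its three classes. A blowup of $R$ on $n$ vertices has at most $\lambda(R)n^3$ edges. A $3$-graph is {\em $m$-partite} if it is contained in a blowup of $K_m^3$. Let $T_m^3(n)$ be the blowup of $K_m^3$ on $n$ vertices whose class sizes differ by at most one. The cases $t=3,4$ of the next result are \cite[Theorem 4.1]{WP}.

\begin{theo}\label{turan}
Let $t\ge2$ and let $n$ be sufficiently large. Then $ex(n,H^{P_t})=|T_{2t}^3(n)|$, and $T_{2t}^3(n)$ is the only extremal $3$-graph up to isomorphism.
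\end{theo}

The deduction from Theorem \ref{main} is the standard one, used also in \cite{WP}. Keep $m$ and $\alpha$ as in Section 3. For a $3$-graph $F$ on $m+1$ vertices, let $\mathcal K^F$ be the family of $3$-graphs that contain a copy of $F$ and cover every pair of vertices of that copy. This family is {\em $m$-stable} if for each $\eta>0$ there is $\delta>0$ with the following property: for large $n$, every $\mathcal K^F$-free $3$-graph with $n$ vertices and more than $(\alpha-\delta)\binom n3$ edges becomes $m$-partite after the removal of at most $\eta n$ vertices.

\begin{theo}[Brandt, Irwin and Jiang \cite{BIJ}]\label{bij}
Let $F$ be a $3$-graph on $m+1$ vertices, one of which has degree $1$, and suppose that $\pi_\lambda(F)=\alpha$.
\begin{itemize}
\item[(i)] For every small enough $\gamma>0$ there is $\delta>0$ such that the following holds for large $n$. Let $G$ be a $\mathcal K^F$-free $3$-graph with $n$ vertices and more than $(\alpha-\delta)\binom n3$ edges. Then there are a set $W\subseteq V(G)$ with $|W|\ge(1-\gamma)n$ and a $3$-graph $G^*$ on $W$ with minimum degree at least $(\alpha-\gamma)\binom{|W|-1}{2}$, such that $G^*$ is a blowup of an $F$-free $3$-graph $R$ that covers pairs. If $R$ has at most $m$ vertices, then $G[W]$ is $m$-partite.
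\item[(ii)] If $\mathcal K^F$ is $m$-stable, then for large $n$ we have $ex(n,H^F)=|T_m^3(n)|$, and $T_m^3(n)$ is the unique extremal $3$-graph.
\end{itemize}
\end{theo}

In (i), $G^*$ is the output of the symmetrization and cleaning algorithm of \cite{BIJ}, and $R$ is induced by one vertex from each of its equivalence classes. Part (ii) is stated with uniqueness, as it is quoted in \cite[Theorem 4.5]{WP}.

\medskip

\begin{proof}[Proof of Theorem \ref{turan}]
By Theorem \ref{main}, Theorem \ref{bij} applies to $F=P_t$, and it suffices to check that $\mathcal K^{P_t}$ is $m$-stable. Given $\eta>0$, apply (i) with a small $\gamma<\min\{\eta,\epsilon\}$, where $\epsilon$ is from Theorem \ref{main}. Then
$$\lambda(R)|W|^3\ge|G^*|\ge(\alpha-\gamma)\binom{|W|}{3},$$
so $\lambda(R)>\lambda(K_m^3)-\epsilon$ for large $n$. By Theorem \ref{main}, some set $K$ of $m$ vertices induces a complete $3$-graph in $R$.

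Suppose that $R$ has a vertex $z\notin K$. Choose $y\in K$ and an edge $zwy$ covering the pair $zy$. The set $K\setminus\{w\}$ has at least $2t-1$ vertices, so it contains a linear path of length $t-1$ starting at $y$. Together with $zwy$ this is a copy of $P_t$ in $R$, which is impossible. Thus $R$ has $m$ vertices, and $G[W]$ is $m$-partite. Since at most $\eta n$ vertices of $G$ lie outside $W$, stability follows.
\end{proof}

\section{Remark}

Let $T$ be any tree with $t\ge2$ edges, and let $T^+$ be the linear $3$-graph obtained by adding a separate new vertex to each edge. Theorem \ref{main} remains true with $T^+$ in place of $P_t$. Only the embedding in Lemma \ref{finish} has to be adapted.

Choose a leaf of $T$, map its neighbour to $v$, and map a second neighbour of that vertex to $b$. Set aside the two edges just mentioned, and list the other $t-2$ so that each joins a new vertex to one already placed. At the $i$-th edge, let $u$ be the image of the placed end, let $S$ consist of the other $i$ images chosen so far, and put $j=t-1-i$. As in Lemma \ref{greedy}, some vertex $c$ has degree at least $2j$ in $L(u)-S$; map the new end to $c$. Afterwards choose the third vertices of these edges in reverse order. This is possible because the edges after the $i$-th use only $2(j-1)$ new vertices. At this point $m-3$ vertices other than $v$ have been used, and the edges $ww'v$ and $vyb$ are found as in Lemma \ref{finish}.

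Thus $T^+$ is perfect for every tree $T$ with at least two edges. This includes the $3$-uniform linear stars of \cite{JPW} and gives further support to Conjecture \ref{con}.

\end{document}
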